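\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[breaklinks,colorlinks]{hyperref}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{\Large\bf Elastic Collision of Lorentzian Solitary Waves in a Generalised Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct solutions of the NRT nonlinear Schr\"odinger equation with the term $\lambda\psi^q$, $\lambda>0$, and of its auxiliary equation, in which two Lorentzian solitary waves collide and recover their heights, widths and velocities. The density of energy converges uniformly to the same sum of two Lorentzians in the remote past and in the remote future. The solutions are smooth in the whole space-time for all $q<1$ close to $1$, and for $q=1+4/(N^2-N+2)$ with $N$ even and large. For every $q<1$ they exist in a region that contains both waves and the collision. We also correct the dispersion relation of the single wave and show that it has no exact meromorphic superpositions.
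\end{abstract}

\noindent{\bf Keywords:} Nonlinear Schr\"odinger equation; Lorentzian solitary waves; elastic collision; self-similar solutions.

\section{Introduction}
\label{intro}

A solitary wave of a nonlinear Schr\"odinger equation (NLSE) is usually called a soliton when it survives a collision with another one. We show here that such collisions occur in the generalised NLSE of Nobre, Rego-Monteiro and Tsallis (NRT) \cite{nrt}, whose field theory couples the wave function $\psi$ to an auxiliary field $\Phi$ \cite{epl}. With an additional term $\lambda\psi^q$ this equation still has $q$-plane waves \cite{psnt}. Rego-Monteiro \cite{rm} observed that their density of energy can be a Lorentzian, and asked whether this shape is retained after an interaction.

Several other exact solutions are known. For $\lambda=0$ there are $q$-Gaussian packets \cite{cpp}, general travelling waves \cite{bn,g1} and similarity solutions \cite{g1}. Further solitary waves were given in \cite{rm2}, and the travelling-wave equation for $\psi$ with $\lambda\neq0$ was solved in general in \cite{g2}. To our knowledge, no solution containing two of the Lorentzian waves has been found.

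We use a relation with the real equation $\varphi_t=(\varphi^{n})_{xx}+\varphi^{2-n}$, whose fronts have a minimal speed \cite{pv}. The Lorentzian wave is the complex counterpart of the minimal front. The real self-similar profile that we use for $q<1$ belongs to that theory, and our reference parabola is the analogue of Kersner's solution (see \cite{gs}). The new steps are the continuation of the profile, without zeros or singularities, to a whole cut plane, and the construction of the auxiliary field.

In section \ref{eqs} we recall the field equations. In section \ref{one} we treat the single wave and its exact superpositions. In section \ref{two} we state the main result. It is proved in section \ref{prof}, which deals with $\psi$, and in section \ref{aux}, which deals with $\Phi$ and the energy. Section \ref{final} contains our final comments.

\section{The Field Equations}
\label{eqs}

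In one dimension, with $\hbar=2m=1$, the equations are \cite{epl,rm}
\begin{align}
i\psi_t&=-(\psi^{1-q}\psi_x)_x+\lambda\psi^q, \label{psi}\\
-i\Phi_t&=-\psi^{1-q}\Phi_{xx}+q\lambda\psi^{q-1}\Phi. \label{phi}
\end{align}
We require $\psi\neq0$ and define all its powers with one continuous logarithm. The density of momentum is $\re(-i\Phi\psi_x)$, and the density of energy is
\begin{equation}
\mathcal E=\re h,\qquad h=\psi^{1-q}\Phi_x\psi_x+\lambda\Phi\psi^q .
\end{equation}
Let us introduce
\begin{equation}
\ep=1-q\neq0,\qquad \psi^{\ep}=i\ep u,\qquad w=\Phi\psi^q .
\end{equation}
Since $\psi_x=i\psi^qu_x$ and $\psi_t=i\psi^qu_t$, we obtain
\begin{gather}
u_t+\ep uu_{xx}+u_x^2+\lambda=0, \label{u}\\
w_t=\ep uw_{xx}-2q(u_xw)_x, \label{w}\\
h=-\ep uu_xw_x+(qu_x^2+\lambda)w. \label{h}
\end{gather}
Conversely, a smooth solution $(u,w)$ on $\mathbb R^2$ with $u\neq0$ gives a smooth solution $(\psi,\Phi)$, because $u$ then has a continuous logarithm.

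\section{The Lorentzian Wave and its Exact Superpositions}
\label{one}

For real $k,\ell\neq0$, eq. (\ref{u}) has the solution
\begin{equation}
u=ky,\qquad y=x-vt+i\ell,\qquad v=k+\lambda/k .
\end{equation}
For $\ell=-1/(\ep k)$ this is the $q$-plane wave $\psi=[1+i\ep(kx-\omega t)]^{1/\ep}$ with $\omega=kv$. Other values of $\ell$ give its imaginary translates. The function $w=By^{-n}$, $n\neq0$, solves eq. (\ref{w}) exactly when
\begin{equation}
\lambda=k^2\,[1+\ep(n-1)],\qquad\text{and then}\qquad h=2\lambda w. \label{order}
\end{equation}
The Lorentzian wave is the case $n=1$, that is, $\lambda=k^2$ and $v=2k$. Taking $B=iE\sgn(\ell)/(2\pi\lambda)$ we find
\begin{equation}
\mathcal E=\mathcal L_{E,\ell}(x-2kt),\qquad
\mathcal L_{E,\ell}(x)\equiv\frac{E}{\pi}\,\frac{|\ell|}{x^2+\ell^2}. \label{lor}
\end{equation}
Its momentum is $E/2k$. If we restore the units and normalise the momentum to $\hbar k$, then $E=\hbar\omega=\hbar^2k^2/m$ for every $q\neq1$.

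This differs from the arXiv text of \cite{rm}, where $\omega=c\hbar k^2/2m$ with $c=2/(1+q)$. Substituting $\Phi=\psi^\sigma$ in eq. (\ref{phi}) gives $\sigma^2+(q+c-1)\sigma+q(c-1)=0$, with roots $-q$ and $1-c$. The exponents printed there solve this equation with the sign of the last term reversed. The Lorentzian has $\sigma=-1$, so that $c=2$.

Let us show that these waves cannot simply be added. A Lorentzian is the real part of a simple pole. Suppose that $\lambda\neq0$, that $u$ and $w$ are meromorphic solutions for $x\in\mathbb C$ and $t$ in a complex disc, and that $h$ has a simple pole along a curve $x=X(t)$. At a generic $t$ write
\[
u=a(t)y^j+\cdots,\qquad w=\beta(t)y^l+\cdots,\qquad y=x-X(t),\qquad a\beta\neq0 .
\]
The case $j\ge2$ contradicts eq. (\ref{u}) at $y=0$. If $j=0$, eq. (\ref{w}) gives $l(l-1)=0$, and $h$ is regular. If $j<0$, the leading terms of eqs. (\ref{u}) and (\ref{w}) give $qj=\ep(1-2j)$ and $(l+2j-1)(l+2j-2)=0$. Then
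\[
h=-\ep ja^2\beta\,(l+2j-1)\,y^{l+2j-2}+O(y^{l+2j-1})
\]
is again regular. Hence $j=1$, $l<0$ and $X'=a+\lambda/a$.

The leading terms now reproduce eq. (\ref{order}) with $k=a$ and $n=-l$. Therefore $l=-1$, $a^2=\lambda$ and $X'=2a$. If $\alpha(t)y^p$, $p\ge2$, were the next nonzero term of $u$, the order $y^{p-1}$ of eq. (\ref{u}) would give $\ep a\,p(p-1)\alpha=0$. Thus $u=ay$ identically, and the case $j=0$ shows that $h$ has no other pole in $x$. \emph{For $\lambda\neq0$, no meromorphic solution has $h$ equal to a sum of two or more simple poles.}

The condition $\lambda\neq0$ cannot be dropped. For $\lambda=0$ and $q=2$ take $b>v\delta>0$, $\tau=t+i\delta$ and
\begin{equation}
u=\frac{(x+ib)^2-v^2\tau^2}{2\tau},\qquad \Phi=-\frac{iE}{\pi}\,x .
\end{equation}
Here $\psi$ is a packet of the kind studied in \cite{cpp}, and a linear $\Phi$ always solves eq. (\ref{phi}) when $\lambda=0$ \cite{g1}. Since $h=iEu_x/(\pi u)$, we have at all times
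\begin{equation}
\mathcal E=\mathcal L_{E,\,b-v\delta}(x-vt)+\mathcal L_{E,\,b+v\delta}(x+vt). \label{q2}
\end{equation}

\section{The Two-Wave Solution}
\label{two}

From now on $\lambda>0$, and we set $\lambda=1$ by rescaling $x$ and $t$. The waves (\ref{lor}) then have velocities $\pm2$. Given $E_\pm>0$ and real $\ell_\pm\neq0$, put
\[
y_\pm=x\mp2t+i\ell_\pm,\qquad B_\pm=\frac{iE_\pm\sgn\ell_\pm}{2\pi}.
\]
We consider two cases:
\begin{itemize}
\item[(I)] $q<1$ and $\ell_+\ell_-<0$, with arbitrary widths $|\ell_\pm|$ and energies $E_\pm$;
\item[(II)] $q=1+4/(N^2-N+2)$ with $N\ge4$ even, $\ell_\pm>0$, $\ell_+\neq\ell_-$ and $E_+=E_-$.
\end{itemize}
Case (I) includes two untranslated $q$-plane waves, $\ell_\pm=\mp1/\ep$. Our main result is the following.

\medskip
\emph{There is $\ep_0>0$ such that, in both cases and for $|1-q|<\ep_0$, eqs. (\ref{psi}) and (\ref{phi}) have a smooth solution on $\mathbb R^2$, with $\psi\ne0$, for which}
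\begin{equation}
\lim_{|t|\to\infty}\ \sup_{x\in\mathbb R}\,
\bigl|\mathcal E(x,t)-\mathcal L_{E_+,\ell_+}(x-2t)-\mathcal L_{E_-,\ell_-}(x+2t)\bigr|=0. \label{main}
\end{equation}
\emph{The fields also converge to those of the single waves: as $|t|\to\infty$,}
\begin{equation}
u\mp y_\pm\to0,\qquad w-B_\pm/y_\pm\to0,\qquad\text{\emph{uniformly for bounded }}y_\pm. \label{fields}
\end{equation}

We look for $u$ in the form
\begin{equation}
u=\tau F(\xi),\qquad \tau=t+i\delta,\qquad \xi=\frac{x+ib}{\tau}, \label{ans}
\end{equation}
with $b=(\ell_++\ell_-)/2$ and $\delta=(\ell_--\ell_+)/4\neq0$, so that $y_\pm=\tau(\xi\mp2)$. Equation (\ref{u}) becomes
\begin{equation}
\ep FF''+F'^2-\xi F'+F+1=0. \label{F}
\end{equation}
For real $x$ and $t$, the only real value taken by $\xi$ is $b/\delta$. Hence $\xi$ stays in
\[
\Omega=\mathbb C\setminus\{\xi\in\mathbb R:|\xi|\ge2\}\ \text{ in case (I)},\qquad
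\Omega=\mathbb C\setminus[-2,2]\ \text{ in case (II)}.
\]
Equation (\ref{F}) has the elementary solution
\begin{equation}
F_0=A(\xi^2-v_0^2),\qquad A=\frac1{2(2+\ep)},\qquad v_0=\frac{2+\ep}{\sqrt{1+\ep}}=2+O(\ep^2).
\end{equation}
Its slopes at the zeros correspond to $n=2$ in eq. (\ref{order}), so it does not describe Lorentzian waves. We shall find another even solution, holomorphic in $\Omega$, with three properties.
\begin{itemize}
\item[(F1)] $F$ continues analytically to both sides of the cuts, except at $\pm2$, and $FF''\neq0$ there and in $\Omega$.
\item[(F2)] As $\xi\to2$ in $\Omega$, we have $F'\to1$, $F/(\xi-2)\to1$ and $FF''\log^2|\xi-2|\to-\ep$.
\item[(F3)] As $\xi\to\infty$ in $\Omega$, the ratios $F/(A\xi^2)$, $F'/(2A\xi)$ and $F''/(2A)$ are $1+O(|\xi|^{-1/2})$.
\end{itemize}

\section{The Self-Similar Profile}
\label{prof}

In this section $|\ep|$ is small, and $C$ and $c$ denote positive constants independent of $\ep$ and of the solution. Define $\chi$ and $P$ by
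\[
e^\chi=(2+\ep)F'',\qquad \ep P=(2+\ep)F'-\xi .
\]
Differentiating eq. (\ref{F}) gives $FF'''=-PF''$. Thus a nonzero $F''$ stays nonzero as long as $F$ is regular and nonzero, and
\begin{equation}
F\chi'=-P,\qquad \ep P'=e^\chi-1. \label{sys}
\end{equation}
Equation (\ref{F}) itself reads
\begin{equation}
\frac F{F_0}=\left[1+\frac{\ep^2P(\xi-P)}{(1+\ep)(\xi^2-v_0^2)}\right]
\left[1+\frac{\ep(e^\chi-1)}{2(1+\ep)}\right]^{-1}. \label{alg}
\end{equation}
Conversely, let eqs. (\ref{sys}) and (\ref{alg}) hold and put $k=(\xi+\ep P)/(2+\ep)$. Then $F(1+\ep k')=\xi k-k^2-1$, and differentiation gives $(F'-k)(1+\ep k')=0$. So $F$ solves eq. (\ref{F}).

\paragraph{Solutions near the parabola.}
We use a Liouville--Green estimate along progressive paths, as in \cite{olver}. Parametrise the right half of $\Omega$ and its boundary by
\[
\begin{array}{llll}
\text{(I)}&\xi=v_0\cos s,&S=\sin s,&0\le\re s\le\pi/2;\\[2pt]
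\text{(II)}&\xi=v_0\cosh s,&S=\sinh s,&\re s\ge0,\ |\im s|\le\pi/2 .
\end{array}
\]
We call $s=\pi/2$ in (I), and $s=+\infty$ in (II), the centre. In both cases $|S|\ge c|s|$, $|S_s|\le1+|S|$, and $|S|$ increases with $\re s$. Put
\[
\gamma^2=\frac{2(2+\ep)}{|\ep|},\qquad \Lambda^2=\gamma^2-\frac{\sgn\ep}4,\qquad
P=\frac{\gamma S\zeta}{2\sqrt{1+\ep}} .
\]
Then $\Lambda\sim2|\ep|^{-1/2}$, and $\Lambda=N-\frac12$ in case (II). Equations (\ref{sys}) become
\begin{equation}
\chi_s=-\gamma\zeta F_0/F,\qquad (S\zeta)_s=-\gamma S(e^\chi-1). \label{outer}
\end{equation}
For $\Lambda|s|\ge1$ and $|\chi|+|\zeta|\le1$, eq. (\ref{alg}) gives $|F/F_0-1|\le C|\ep|(|\chi|+|\zeta|)$.

In the linear approximation, $Y=S^{1/2}\chi$ obeys $Y_{ss}=(\Lambda^2-\frac14S^{-2})Y$. Accordingly we define
\[
a_{1,2}=\tfrac12(\Lambda S)^{1/2}e^{\Lambda s}
\Bigl[\chi\pm\frac1\Lambda\Bigl(\gamma\zeta-\frac{S_s}{2S}\chi\Bigr)\Bigr],\qquad
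M(s)=|\Lambda S|^{-1/2}e^{-\Lambda\re s},
\]
and $|a|=\max(|a_1|,|a_2|)$. For $\Lambda|s|\ge1$ the quantities $M|a|$ and $|\chi|+|\zeta|$ are comparable. If also $M|a|\le c$, eqs. (\ref{outer}) take the form
\begin{equation}
\partial_sa_1=G_1,\qquad \partial_sa_2=2\Lambda a_2+G_2,\qquad
|G|\le C\Bigl(\frac1{\Lambda|S|^2}+\Lambda M|a|\Bigr)|a|, \label{a}
\end{equation}
with $G$ holomorphic in $s$ and $a$.

We select a family of solutions depending continuously on a parameter $K\ge0$. In case (I) we take $F'(0)=0$ and $\chi=KM(\pi/2)$ at $\xi=0$, so that $F(0)=-1/(1+\ep F''(0))$. Then $F$ is even and $a=(K,K)$ at the centre. In case (II) we solve
\[
a_1(s)=K-\int_s^{s+\infty}G_1\,ds',\qquad a_2(s)=-\int_s^{s+\infty}e^{2\Lambda(s-s')}G_2\,ds'
\]
by contraction among bounded holomorphic functions in a half-plane $\re s\gg1$. The shift $s\to s+i\pi$ sends $\xi$ to $-\xi$, leaves eqs. (\ref{outer}) invariant and multiplies $S^{1/2}e^{\Lambda s}$ by $e^{i\pi N}=1$. By uniqueness, $F$ is single-valued and even near $\xi=\infty$. This is where the special values of $q$ enter. In both cases $F$ is real for real $s$, and $K=0$ gives $F_0$.

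We reach a point $s$ along the horizontal line from $+\infty$ in case (II). In case (I) we go vertically from $\pi/2$ and then horizontally. On these paths $\re s$ does not increase, so the factor $e^{2\Lambda(s-s')}$ in the integral form of eq. (\ref{a}) has modulus at most $1$. Let
\[
\Theta=K\sup M+\int\Bigl(\frac1{\Lambda|S|^2}+K\Lambda M\Bigr)|ds|,
\]
taken along the path. While $|a|\le2K$, the terms $G$ contribute at most $C\Theta K$. By continuity there is an absolute constant $\theta>0$ such that
\begin{equation}
\Theta\le\theta\ \Longrightarrow\ \text{the solution reaches $s$, with $F\neq0$ and } K/2\le|a|\le2K. \label{boot}
\end{equation}
Since $|S|$ decreases along the horizontal part,
\begin{equation}
\Theta\le\frac C{\Lambda|s|}+2KM(s)+\Bigl[\frac C\Lambda+CK\Lambda^{1/2}e^{-\pi\Lambda/2}\Bigr]. \label{Theta}
\end{equation}
The bracket comes from the vertical part and is absent for real $s$.

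\paragraph{The choice of $K$.}
Let us introduce
\[
\xi=2-\ep\eta,\qquad F=-\ep f,\qquad F'=1-\ep\nu,\qquad g=f\nu_\eta .
\]
Then $F''=\nu_\eta$, and
\begin{gather}
f_\eta=1-\ep\nu,\qquad (2+\ep)\nu_\eta=e^\chi,\qquad f\chi_\eta=-P,\qquad P=1+\eta-(2+\ep)\nu, \label{inner}\\
\ep^2g=F'^2-\xi F'+F+1,\qquad dg/d\nu=2\nu-\eta. \label{g}
\end{gather}
Near the centre $f$ and $\nu$ are positive, and so are $\chi$ and $P$ if $K>0$. We follow the real solution of eq. (\ref{F}) towards smaller $\eta$ as long as $f>0$ and $\nu>0$. Since $P_\eta=1-e^\chi$, both $\chi$ and $P$ are nondecreasing in this direction, while $\nu$ decreases. As $P\ge0$ and $\nu>0$ imply $\eta>-1$, the process ends at a finite $\eta_0$, where $f$ and $\nu$ have limits $f_0$ and $\nu_0$. There are three possibilities:
\[
\text{(a) } f_0>0,\ \nu_0=0;\qquad \text{(b) } f_0=0,\ \nu_0>0;\qquad \text{(c) } f_0=\nu_0=0 .
\]

Suppose that $f_0=0$. By eq. (\ref{g}), $g$ has a limit. This limit is zero, since $f=O(\eta-\eta_0)$ and $\nu_\eta=g/f$ is integrable. With $k_0=1-\ep\nu_0$ it follows that $k_0>0$, and that the end values of $\xi$ and $P$ satisfy
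\[
\xi_0=k_0+1/k_0,\qquad \ep P_0=(1+\ep)k_0-1/k_0 .
\]
The inequalities $\nu_0\ge0$ and $P_0\ge0$ place $k_0$ between $1$ and $(1+\ep)^{-1/2}$. Therefore, for types (b) and (c),
\begin{equation}
2\le\xi_0\le v_0,\qquad 0\le P\le1,\qquad 0\le\chi\le e^\chi-1\le\frac1{\eta-\eta_0}. \label{apriori}
\end{equation}
The last bound follows by integrating $P_\eta=1-e^\chi$ and using the monotonicity of $\chi$.

These bounds restrict $K$. For real $s\ge1/\Lambda$ they give $\eta-\eta_0\ge c(\Lambda s)^2$, and hence $M|a|\le C/(\Lambda s)$. Fix $R_1$ so large that, for $\Lambda s\ge R_1$, we have $M|a|<\theta/8$ and the first term of eq. (\ref{Theta}) is less than $\theta/2$. Then $KM<\theta/4$ in this range. Indeed, this holds at the centre, and at a first point of equality eq. (\ref{boot}) would give $M|a|\ge\theta/8$. Taking $s=R_1/\Lambda$, we conclude that
\begin{equation}
K\le K_0\quad\text{for types (b) and (c), with $K_0$ independent of $\ep$}. \label{K}
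\end{equation}

The set of $K$ of type (a) is open, because $\nu_\eta>0$. The set of type (b) is also open. At its end point $\eta_0=-\ep\nu_0^2/k_0$, so that $2\nu_0-\eta_0=\nu_0(1+1/k_0)>0$. Hence $dg/d\nu$ and $df/d\eta$ exceed some $d_0>0$ in a neighbourhood of $(\eta_0,\nu_0)$ on which $\nu>\nu_0/2$. A solution with nearby $K$ passes as close as we like to $(\eta_0,\nu_0)$, with $f$ and $g$ as small as we like. Both remain positive, so afterwards $\eta$ and $\nu$ decrease by at most $f/d_0$ and $g/d_0$. The solution thus ends in that neighbourhood and is of type (b).

Now $K=0$ is of type (b), and every $K>K_0$ is of type (a). Since $[0,\infty)$ is connected, some $K\in(0,K_0]$ is of type (c). We fix such a value. It has $k_0=1$, $\xi_0=2$, $\eta_0=0$ and $P_0=1$.

\paragraph{The end point.}
Integrating eqs. (\ref{inner}) and (\ref{g}) from $\eta=0$ we obtain, for real $\eta>0$,
\begin{equation}
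\nu^2-\eta\nu\le g\le\nu^2,\qquad |f/\eta-1|\le|\ep|\nu. \label{edge}
\end{equation}
As $\eta\to0$ we have $\chi_\eta\sim-1/\eta$, so $\nu_\eta\to\infty$ and $\eta=o(\nu)$. Thus $\eta\nu_\eta\sim\nu^2$, which gives $\nu\sim1/\log(1/\eta)$ and $g\sim1/\log^2\eta$.

Put $\rho=f/\eta$ and let a dot denote $\eta\,d/d\eta$. Then
\[
\dot\eta=\eta,\qquad \dot\rho=1-\ep\nu-\rho,\qquad \dot\nu=g/\rho,\qquad \dot g=g(2\nu-\eta)/\rho .
\]
This system is holomorphic near its equilibrium $(\eta,\rho,\nu,g)=(0,1,0,0)$, uniformly in $\ep$. Turning around $\eta=0$ amounts to following it for a bounded imaginary time. By eq. (\ref{edge}) and the monotonicity of $\nu$, there is an absolute constant $\theta_1>0$ with the following property:
\begin{equation}
\begin{gathered}
\text{if $0<\eta_1<\theta_1$ and $\nu(\eta_1)<\theta_1$, then $F$ continues without zeros}\\
\text{to } 0<|\eta|\le\eta_1,\ |\arg\eta|\le2\pi .
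\end{gathered}\label{disc}
\end{equation}
On the arcs with $|\eta|\to0$ we have $\rho\to1$ and $\nu\to0$, and $g$ changes by a factor $1+o(1)$. Since $FF''=-\ep g$, this proves (F2).

\paragraph{The whole cut plane.}
By eqs. (\ref{boot}), (\ref{Theta}) and (\ref{K}), there is $R$, independent of $\ep$, such that $F$ is regular and nonzero for $\Lambda|s|\ge R$. There $|\chi|+|\zeta|\le CM$, which gives (F3). For bounded $\Lambda s$ we have $\eta=(\Lambda s)^2/4+o(1)$ as $\ep\to0$. So it remains to continue $F$ without zeros to $0<|\eta|\le R^2$, $|\arg\eta|\le\pi$.

Suppose that this fails along a sequence $\ep\to0$. By eqs. (\ref{inner}), (\ref{apriori}) and (\ref{edge}), a subsequence of $(f,\nu,\chi)$ converges locally uniformly on $(0,\infty)$ to a solution of eqs. (\ref{inner}) with $\ep=0$ and $f=\eta$. The limit satisfies
\[
\chi\ge0,\qquad \nu\ge0,\qquad 0\le P\le1,\qquad \nu^2-\eta\nu\le\eta\nu_\eta\le\nu^2 .
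\]
The lower bound on $\eta\nu_\eta$ forces $\nu(0^+)=0$, and the upper bound then gives $\eta e^\chi\to0$. With $r=2\sqrt\eta$ we arrive at the radial vortex equation \cite{taubes},
\begin{equation}
\chi_{rr}=-\frac{\chi_r}r+e^\chi-1, \label{vortex}
\end{equation}
together with $0\le-\chi_r\le2/r$, and $r^2e^\chi\to0$ as $r\to0$.

Differentiating eq. (\ref{vortex}) repeatedly, we find by induction that $(-1)^n\chi^{(n)}\ge0$ for all $n\ge0$. By Bernstein's theorem \cite{widder}, a function with this property is the Laplace transform of a positive measure on $[0,\infty)$. Hence $\chi$ is holomorphic for $\re r>0$, with
\[
|\chi(r)|\le\chi(\re r),\qquad |\chi_r(r)|\le2/\re r .
\]
Let us show that it is also regular at each purely imaginary $r_0\neq0$. For small $d>0$ the function $Z(z)=\chi(r_0+d+zd)-\chi(r_0+d)$ satisfies
\[
Z''=-\frac{d}{r_0+d+zd}\,Z'+d^2e^{\chi(r_0+d)}e^Z-d^2,\qquad Z(0)=0,\quad |Z'(0)|\le2 .
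\]
All three coefficients tend to zero with $d$, because $|e^{\chi(r_0+d)}|\le e^{\chi(d)}=o(d^{-2})$. For small $d$ the solution therefore exists in $|z|<2$, and this disc contains the point $z=-1$, which corresponds to $r_0$.

The limit is thus regular for all $\eta\neq0$ with $|\arg\eta|\le\pi$, and $f=\eta$ does not vanish there. Choose $\eta_1<\theta_1$ such that the limit has $\nu(\eta_1)<\theta_1$. For small $\ep$ in the subsequence, eq. (\ref{disc}) covers $|\eta|\le\eta_1$. Continuous dependence for eqs. (\ref{inner}) along circular arcs covers $\eta_1/2\le|\eta|\le R^2$, $|\arg\eta|\le\pi$. This contradicts our assumption.

The three continuations agree on their overlaps, which may be taken to be cut annuli that meet the real interval. Since $F$ is even near the centre, $F(-\xi)=F(\xi)$ extends it holomorphically to all of $\Omega$. This proves (F1).

\section{The Auxiliary Field and the Density of Energy}
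\label{aux}

We now fix $\ep$ and allow the constants to depend on all the parameters. Let
\[
\mathcal DV=\ep FV''+(2F'-\xi)V'+\ep F''V .
\]
For $w=\tau^{-1-\mu}W(\xi)$, eq. (\ref{w}) becomes $\mathcal D^{T}W+\mu W=0$, where
\[
\mathcal D^TW=\ep FW''-2q(F'W)'+(\xi W)'
\]
is the formal transpose of $\mathcal D$. The identity $\ep F(FF'')'=(\xi-2F')FF''$ shows that $\mathcal D$ is symmetric for the weight $1/(F^2F'')$. Hence each solution of
\begin{equation}
\mathcal DV_\mu+\mu V_\mu=0 \label{V}
\end{equation}
gives a solution $w=\tau^{-1-\mu}W_\mu$. By eq. (\ref{h}) it has $h=\tau^{-1-\mu}H_\mu$, where
\begin{equation}
W_\mu=\frac{V_\mu}{F^2F''},\qquad
H_\mu=\frac{(1+\xi F'-F'^2)V_\mu-\ep FF'V_\mu'}{F^2F''}. \label{WH}
\end{equation}
For $\mu=0$, eq. (\ref{V}) has the solutions $F'$ and $F-\xi F'$. We choose
\begin{equation}
V_0=-\frac\ep2(B_++B_-)F'+\frac\ep4(B_+-B_-)(F-\xi F'), \label{V0}
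\end{equation}
so that $V_0(\pm2)=\mp\ep B_\pm$. By (F2), this mode alone would produce peaks that grow like $\log^2|t|$. To compensate for this growth we take
\begin{equation}
w=\int_0^{\mu_0}\mu\,\tau^{-1-\mu}W_\mu(\xi)\,d\mu,\qquad
h=\int_0^{\mu_0}\mu\,\tau^{-1-\mu}H_\mu(\xi)\,d\mu, \label{sup}
\end{equation}
with $\mu_0=1/(8\gamma^2)$ and $V_\mu$ specified as follows.

By (F3), eq. (\ref{V}) is an Euler equation at infinity, up to errors $O(|\xi|^{-1/2})$ in its coefficients. Its exponents are
\[
\kappa_\pm=\tfrac32\pm\sqrt{\tfrac14-\gamma^2\mu\sgn\ep}\,.
\]
In case (I), $V_\mu$ is the solution with the same Cauchy data at $\xi=0$ as $V_0$. It is holomorphic in the simply connected domain $\Omega$. The exponents lie in $[1,2]$ and stay apart, and the errors are integrable with respect to $\log|\xi|$. Gronwall's inequality along rays gives $|V_\mu|+|\xi V_\mu'|=O(|\xi|^2)$ uniformly in $\mu$, and so $H_\mu=O(1)$.

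In case (II), infinity is a regular singular point and $V_0=-\ep B_+F'$. We take the Frobenius solution with the smaller exponent,
\[
V_\mu=-2A\ep B_+\,\xi^{\kappa_-}\bigl(1+O(\xi^{-2})\bigr),\qquad \kappa_-\le1 .
\]
It depends analytically on $\mu$ and reduces to $V_0$ at $\mu=0$. The function $\xi^{-\kappa_-}V_\mu$ is single-valued in $\Omega$, and $H_\mu=O(|\xi|^{\kappa_--2})$. We define $\xi^{\kappa_-}$ through $\log\xi=\log(x+ib)-\log\tau$, which is smooth on $\mathbb R^2$ and has a bounded imaginary part. Only finitely many branches of $V_\mu$ occur, and they coincide at $\mu=0$.

In both cases eqs. (\ref{ans}) and (\ref{sup}) define a smooth solution on $\mathbb R^2$ with $u\neq0$. By (F1) and the bounds at infinity, $H_\mu$ is uniformly bounded outside the discs $|\xi\mp2|<\frac12$.

Let us examine the disc around $\xi=2$. Put $d=|\xi-2|$, $L=\log(1/d)$ and, for small $d$, $V_\mu=F'U$. Equation (\ref{V}) is equivalent to
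\[
U'=\frac{FF''}{F'^2}\,J,\qquad J'=-\frac{\mu F'^2}{\ep F^2F''}\,U .
\]
By (F2), $|U'|\le C|J|$ and $|J'|\le CL^2|U|/d$. Along a ray towards $\xi=2$, the quantity $|U|+d^{1/2}|J|$ therefore grows at a relative rate of at most $CL^2d^{-1/2}$. This rate is integrable, so $U$ is bounded and $U'=O(d^{-1/2})$. It follows that $FV_\mu'\to0$ and that $V_\mu$ has a limit $V_\mu(2)$, uniformly in $\mu$. In particular $V_\mu(2)$ is continuous in $\mu$. From eq. (\ref{WH}),
\begin{equation}
W_\mu=-\frac{L^2\,[V_\mu(2)+o(1)]}{\ep(\xi-2)},\qquad
H_\mu=-\frac{L^2\,[2V_\mu(2)+o(1)]}{\ep(\xi-2)}. \label{local}
\end{equation}

Now let $|t|\to\infty$. Since $\arg\tau$ is bounded, rescaling $\mu$ by $\log|\tau|$ gives
\[
\int_0^{\mu_0}\mu\,\tau^{-\mu}V_\mu(2)\,d\mu=\frac{V_0(2)+o(1)}{\log^2|t|},\qquad
\int_0^{\mu_0}\mu\,|\tau^{-\mu}|\,d\mu\le\frac C{\log^2|t|}.
\]
Moreover $\tau(\xi-2)=y_+$ and $L=\log|\tau/y_+|$. For bounded $y_+$ we have $L/\log|t|\to1$. Hence (F2) and eqs. (\ref{V0})--(\ref{local}) give
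\[
u-y_+\to0,\qquad w-B_+/y_+\to0,\qquad h-2B_+/y_+\to0 .
\]
The same argument at $\xi=-2$, where $F\sim-(\xi+2)$, gives the limits $-y_-$, $B_-/y_-$ and $2B_-/y_-$. This proves eq. (\ref{fields}).

Throughout the two discs $|y_\pm|\ge|\ell_\pm|$, so that $L\le C\log|t|$ and $|h|\le C/|y_\pm|$. Outside them $|h|\le C/|t|$. Thus $h$ is uniformly small when $|t|$ and both $|y_\pm|$ are large, and
\[
\sup_x\,\bigl|h-2B_+/y_+-2B_-/y_-\bigr|\to0 .
\]
The real part of this relation is eq. (\ref{main}), and the proof is complete.

In case (II) the density of energy is also absolutely integrable at each time. Indeed $\kappa_-\le1-c\mu$, so eq. (\ref{sup}) gives $h=O(|x|^{-1}\log^{-2}|x|)$. This estimate holds in the half-plane $\im x\ge0$, where $h$ is holomorphic. Hence $\int h\,dx=0$: the energy of the two peaks is balanced by a broad negative background whose height tends to zero.

Finally, let us show that a small $\ep$ is not needed in case (I) if we only consider the region of the collision. Let $q<1$ be arbitrary. The openness arguments, the bounds (\ref{apriori}) and the proof of (F2) hold for any fixed $\ep>0$. A large value of $\chi$ at $\xi=0$ gives type (a), since otherwise $\ep P'\ge e^{\chi(0)}-1$ on $[0,2)$ would contradict $P\le1$. So a profile of type (c) exists.

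With $Q=-1/F$, this profile satisfies
\[
\chi'=PQ,\qquad \ep P'=e^\chi-1,\qquad (2+\ep)Q'=(\xi+\ep P)Q^2,
\]
with nonnegative data at $\xi=0$. All the Taylor coefficients of $\chi$, $P$ and $Q$ are then nonnegative. By Pringsheim's theorem, such a series is singular at the positive point of its circle of convergence. Hence $F$ is holomorphic and nonzero for $|\xi|<2$, as well as in cut discs around $\pm2$. Equations (\ref{ans}) and (\ref{sup}) therefore define a solution in a connected region. This region contains the set $x^2+b^2<4(t^2+\delta^2)$ and, for some $v_1>2$ and all large $|t|$, the interval $|x|\le v_1|t|$. The estimates above give eq. (\ref{fields}), and eq. (\ref{main}) with the supremum taken over this interval.

\section{Final Comments}
\label{final}

We have constructed solutions in which two Lorentzian solitary waves retain their structure after a collision, which is the possibility raised in \cite{rm}. Their heights, widths and velocities are unchanged, and their trajectories are not displaced. The solutions are global for an interval of values $q<1$ and for an infinite sequence of values $q>1$. For every $q<1$ they exist in a region containing the collision and both waves. For $\lambda\neq0$ an exact meromorphic superposition is impossible, whereas eq. (\ref{q2}) provides one, with positive density and finite energy, for $\lambda=0$ and $q=2$.

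Some limitations remain. The constant $\ep_0$ comes from a compactness argument, and we have not computed it. The convergence in eq. (\ref{main}) is uniform, but it does not hold in $L^1$ in case (II), where the total energy vanishes. In case (I) the density of energy is bounded, and we do not claim that it is integrable. It would be interesting to know whether the first values of the sequence, $q=9/7$ and $q=9/8$, already give global solutions, and how these collisions respond to perturbations.

\end{document}
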